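\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\title{Few Special Directions over Prime Fields:\\
A Nearly Linear Gap and New Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel class of lines is a special direction of $S\subseteq\F_p^2$ if
two of its lines contain different numbers of points of $S$. We prove that
a set with more than three special directions has at least $cp/\log p$ of
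them, where $c>0$ is absolute. The previous bound, due to Ghidelli, Kiss
and Somlai, had order $\sqrt p/\log p$. For every prime $p\equiv1\pmod4$
we construct a set with exactly $(p+7)/4$ special directions. Thus the
largest prime admitting exactly $k\ge4$ special directions, which Wang
determined for $k=4$, is $O(k\log k)$ and is at least $4k-7$ infinitely
often. For sets of density at most $1/19$ we remove the logarithm, and for
sets of density $o(1)$ we obtain the asymptotically sharp bound
$(1/2-o(1))p$. The gap also holds in every dimension and in every
translation plane of characteristic $p$. The main tool is an estimate for
exponential sums of arbitrary polynomials of degree up to a constant times
$p/\log p$. No proof uses a computer.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime. Given $S\subseteq\F_p^2$ and a nonzero
linear form $\ell$, put $a_\ell(t)=|S\cap\{\ell=t\}|$. The direction
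$\ker\ell$ is \emph{special} for $S$ when $a_\ell$ is not constant. We
write $k(S)$ for the number of special directions and $\mu=|S|/p^2$ for
the density of $S$. The sets with $k(S)\le1$ are the unions of parallel
lines, and we call them \emph{trivial}.

By the theorem of R\'edei and Megyesi \cite{Redei}, a nontrivial set of $p$
points has $k(S)\ge(p+3)/2$. For a nontrivial set of $np$ points, Ghidelli
\cite{Ghidelli} obtained $k(S)\ge(p+n+2)/(n+1)$. Kiss and Somlai
\cite{KS} showed that $k(S)=2$ is impossible, while $k(S)=3$ occurs for
every $p$. Beyond three there is a gap: Ghidelli, Kiss and Somlai
\cite[Theorem~1.3]{GKS} ruled out the range
\begin{equation}\label{eq:GKS}
 4\le k(S)\le\frac{\sqrt p}{8(2+\log p)} .
\end{equation}
Wang \cite{Wang} classified the sets with $k(S)=4$ and found that they
exist only for $p\le17$. Our main result determines the length of the gap
to within a factor $O(\log p)$.

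\begin{theorem}[Nearly linear gap]\label{thm:gap}
There is an absolute constant $c>0$ such that every $S\subseteq\F_p^2$
satisfies
\[
 k(S)\le3\qquad\text{or}\qquad k(S)\ge\frac{cp}{\log p}.
\]
\end{theorem}

The classical examples with $(p+3)/2$ directions show that the gap is at
most linear in $p$. It can end well before that value.

\begin{theorem}[Construction]\label{thm:construction}
Let $m$ be a divisor of $(p-1)/2$ with $1\le m<(p-1)/2$. There is a set
$S\subseteq\F_p^2$ with $|S|=2mp$ and $k(S)=(p+3)/2-m$. In particular, if
$p\equiv1\pmod4$, there is a set with exactly $(p+7)/4$ special
directions.
\end{theorem}

For $k\ge4$, Question~2 of \cite{GKS} asks for the threshold $T_k$ beyond
which no prime admits a set with exactly $k$ special directions. Wang
proved $T_4=17$, and \eqref{eq:GKS} gives $T_k=O(k^2\log^2k)$.

\begin{corollary}\label{cor:Tk}
We have $T_k=O(k\log k)$ for $k\ge4$. Moreover, $T_k\ge4k-7$ for the
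infinitely many $k\ge4$ such that $4k-7$ is prime.
\end{corollary}

We do not know whether the logarithm in Theorem~\ref{thm:gap} can always
be removed. We remove it when the set or its complement has density at
most $1/19$, and we find the correct constant as the density tends to
zero.

\begin{theorem}[Linear gap]\label{thm:linear}
Let $S\subseteq\F_p^2$ be nontrivial, of density $\mu$.
\begin{enumerate}
\item For each $\eta\in(0,1)$ there is $c_\eta>0$, depending only on
$\eta$, such that $k(S)\ge c_\eta p$ whenever
\begin{equation}\label{eq:density}
 \mu(1-\mu)\le\frac{1-\eta}{2\pi^2}.
\end{equation}
With $\eta=1/100$ this covers $\mu\le1/19$ and $\mu\ge18/19$.
\item There is an absolute constant $c_0>0$ such that, if $|S|=np$ with
$n\le c_0p$, then
\[
 k(S)\ge\frac{p+3}{2}-n-\frac{7n^2}{p}.
\]
\end{enumerate}
\end{theorem}

The sets of Theorem~\ref{thm:construction} have $k(S)=(p+3)/2-n/2$, so a
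loss of order $n$ in the second part is necessary.

The lower bounds are not confined to the plane $\F_p^2$. A parallel class
of hyperplanes of $\F_p^r$, or of lines in a translation plane, is again
called special if its members do not all contain equally many points of
the set.

\begin{theorem}[Other spaces]\label{thm:spaces}
Let $k$ be the number of special hyperplane classes of a subset of
$\F_p^r$, or the number of special directions of a point set in an affine
translation plane of order $p^h$. Then $k\le3$ or $k\ge cp/\log p$, and
$k=4$ is possible only for $p\le61$. If $k\ge2$ and the density of the set
satisfies \eqref{eq:density}, then $k\ge c_\eta p$. The constants do not
depend on $r$ or $h$.
\end{theorem}

These bounds cannot grow with $r$ or $h$, because cylinders and the trace
lifts of \cite[Section~4]{ACW} have as many special classes as the planar
sets they come from.

Theorem~\ref{thm:gap} is deduced from the following estimate, in which
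$e_p(t)=\exp(2\pi it/p)$.

\begin{theorem}[Exponential sums]\label{thm:sums}
There is an absolute constant $C$ such that every $f\in\F_p[t]$ of degree
$d$, $1\le d<p$, satisfies
\[
 \Bigl|\frac1p\sum_{t\in\F_p}e_p(f(t))\Bigr|^{2000d}
 \le\frac{Cd\log p}{p}.
\]
\end{theorem}

All constants are effective. We have not tried to optimize them.

\subsection{Relation to earlier work}

We start from the second-moment strategy of \cite[Section~6]{GKS}, also
used in \cite{Wang}. The variances of the functions $a_\ell/p$ in the $k$
special directions add up to $\mu(1-\mu)$. Modulo $p$, each $a_\ell$ is a
polynomial of degree at most $k-2$ \cite[Proposition~3.1]{KS}. One must
therefore show that the values of such a polynomial cannot cluster.
Versions of the degree bound for prime powers, and of the underlying
orthogonal decomposition for arbitrary planes, appear in \cite{ASW} and
\cite{ACW}, respectively.

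In \cite{GKS} clustering is excluded by Weil's bound, which is trivial for
degrees above $\sqrt p+1$. For such degrees, Bourgain \cite{Bourgain}
obtained strong estimates for sparse polynomials; see \cite{CKOSW} for a
recent discussion of arbitrary polynomials and some elementary bounds.
Theorem~\ref{thm:sums} saves little, but it applies to every polynomial,
and the saving exceeds any fixed multiple of $1/d$ once $d$ and
$p/(d\log p)$ are large. This is what the variance identity requires.
Producing many large sums from one by substitution goes back to Mordell
\cite{Mordell}. We add many random substitutions and show that their sum
would reveal more about its summands than its degree allows. The tail
estimate in that argument is the usual exponential martingale method
\cite{Freedman}.

Lemma~\ref{lem:indep} belongs to a family of results stating that bounded
independence nearly determines the mean of a product of small total
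variance; see Gopalan and Yehudayoff \cite{GY} and Gopalan, Kane and Meka
\cite[Section~4]{GKM}. We give a different proof because the constant
matters here. Lemma~\ref{lem:craig} reduces a variance bound to the known
minimum-norm bound for Craig's lattices \cite[Chapter~8, Theorem~7]{CS};
see also \cite[Section~3.1]{BP}. Somlai \cite{Somlai} earlier used the
values of projection polynomials on quadratic residues to reprove the
R\'edei--Megyesi theorem. The pieces of our construction are the classical
extremal sets for that theorem. Ghidelli \cite{Ghidelli} enlarged one such
set by full lines, keeping $(p+3)/2$ special directions. We combine
several of them so that some directions cancel.

\subsection{Organization}

Section~\ref{sec:profiles} reduces all the lower bounds to one variable.
Theorem~\ref{thm:sums} is proved in Section~\ref{sec:sums} and applied in
Section~\ref{sec:gap}. Sections~\ref{sec:linear} and~\ref{sec:sparse}
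contain the two parts of Theorem~\ref{thm:linear}, and
Section~\ref{sec:construction} contains the examples.

\section{Polynomial profiles of small variance}\label{sec:profiles}

Means and variances of functions on a finite set refer to the uniform
measure. Let $f\in\F_p[t]$ have degree $d$ with $1\le d<p$. A
\emph{profile} of $f$ is a function $\phi:\F_p\to\R$ such that
\[
 \phi(t)\equiv\alpha+\frac{f(t)}p\pmod1\qquad(t\in\F_p)
\]
for some $\alpha\in\R$. We call $d$ the degree of the profile. Thus a
profile always has positive degree, and adding a real constant to a
profile gives a profile.

We treat the spaces of Theorem~\ref{thm:spaces} together. Let $V$ be a
finite $\F_p$-vector space and let $\mathcal K$ be a family of subspaces
such that each nonzero linear form on $V$ annihilates exactly one member
of $\mathcal K$. The linear hyperplanes of $V$ form such a family. So do
the lines through the origin of a translation plane of order $q=p^h$:
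their annihilators are $q+1$ subspaces of size $q$ that meet pairwise in
$0$. For $S\subseteq V$ and $K\in\mathcal K$, let $\psi_K(z)$ be the
density of $S$ in $z+K$. Call $K$ special if $\psi_K$ is not constant.

\begin{proposition}\label{prop:profile}
Let $S\subseteq V$ have density $\mu$ and exactly $k$ special subspaces,
where $2\le k\le p$. Then there is a profile $\phi$ of degree at most
$k-2$ with
\[
 \Var\phi\le\frac{\mu(1-\mu)}k\le\frac1{4k}.
\]
\end{proposition}

\begin{proof}
Let $K_1,\dots,K_k$ be the special subspaces and put $\psi_i=\psi_{K_i}$.
The function $\psi_K$ is the part of the Fourier expansion of $\one_S$
with frequencies in the annihilator $K^\perp$. Hence
\begin{equation}\label{eq:decomp}
 \one_S-\mu=\sum_{i=1}^k(\psi_i-\mu),
\end{equation}
and the summands are orthogonal. Their variances add up to $\mu(1-\mu)$,
so we may assume that $\psi=\psi_1$ has variance at most $\mu(1-\mu)/k$.

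Let $\bar\psi:V\to\R/\Z$ be the reduction of $\psi$. It is not constant.
Otherwise the nonconstant function $\psi:V\to[0,1]$ would take only the
values $0$ and $1$, giving $\one_S=\psi$ and $k=1$.

Write $\Delta_hw(z)=w(z+h)-w(z)$, and let $h_2,\dots,h_k\in V$. Since
$K_1+K_j=V$ for $j\ge2$, there are $h_j'\in K_j$ with
$h_j'-h_j\in K_1$. Applying $\Delta_{h_2'}\cdots\Delta_{h_k'}$ to
\eqref{eq:decomp} kills the terms with $i\ge2$ and shows that
$\Delta_{h_2}\cdots\Delta_{h_k}\psi$ is integer-valued. Let $d$ be the
largest integer for which some $d$-fold difference of $\bar\psi$ is not
identically zero. We have shown that $1\le d\le k-2$.

By maximality, $\Delta_{h_1}\cdots\Delta_{h_d}\bar\psi$ is a constant
$\Lambda(h_1,\dots,h_d)$. The map $\Lambda$ is nonzero, symmetric and
additive in each variable, so its values lie in $p^{-1}\Z/\Z$. As $d<p$,
polarization gives an $h$ with $\Lambda(h,\dots,h)\ne0$. The average of
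the variances of $\psi$ on the lines parallel to $h$ is at most
$\Var\psi$. Choose $z$ such that $\phi(t)=\psi(z+th)$ has
$\Var\phi\le\Var\psi$.

It remains to see that $\phi$ is a profile. Put
$\beta_j=\Delta_h^j\bar\psi(z)$, so that $\beta_d\ne0$ and
$\phi(t)\equiv\sum_{j=0}^d\binom tj\beta_j\pmod1$ for integers $t\ge0$.
For $1\le j\le d$, periodicity gives
\[
 0=\Delta_h^{j-1}\bar\psi(z+ph)-\Delta_h^{j-1}\bar\psi(z)
  =p\beta_j+\sum_{l=2}^{d-j+1}\binom pl\beta_{j-1+l}.
\]
The binomial coefficients here are divisible by $p$. Downward induction
yields $p\beta_j=0$, say $\beta_j=b_j/p$, for $1\le j\le d$. So $\phi$ is
a profile of the polynomial $\sum_{j=1}^db_j\binom tj$, whose degree
is $d$.
\end{proof}

For $f\in\F_p[t]$ define
\[
 \theta(f)=\E_t\,e_p(f(t)),\qquad \rho(f)=|\theta(f)|,\qquad
 \delta(f)=1-\rho(f)^2 .
\]
Thus $\delta(f)$ is the variance of $e_p(f(t))$.

\begin{lemma}\label{lem:basic}
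Let $f\in\F_p[t]$ have degree $d$, where $1\le d<p$.
\begin{enumerate}
\item Every profile $\phi$ of $f$ satisfies $\rho(f)\ge1-2\pi^2\Var\phi$.
\item Some profile $\phi$ of $f$ satisfies $\Var\phi\le\delta(f)/8$.
\item If $d\le p/2$ and $\delta(f)<\varepsilon\le1/2$, then
$\varepsilon\le\delta(nf)<4\varepsilon$ for some $n\in\F_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), normalize $\E\phi=0$ and use
$\rho(f)\ge\E\cos2\pi\phi\ge1-2\pi^2\E\phi^2$. For (2), choose $\alpha$
with $e^{2\pi i\alpha}\theta(f)=\rho(f)$ and take the values of $\phi$ in
$[-1/2,1/2]$. On this interval $8x^2\le1-\cos2\pi x$, so
$8\E\phi^2\le1-\rho(f)\le\delta(f)$.

For (3), we have $2\delta(f)=\E_{s,t}|e_p(f(s)-f(t))-1|^2$. Since
$|zw-1|\le|z-1|+|w-1|$ on the unit circle, $\sqrt\delta$ is subadditive.
The mean of $\rho(nf)^2$ over $n\in\F_p$ is the probability that
$f(s)=f(t)$, which is at most $d/p\le1/2$. Hence there is a least
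$n\in\{2,\dots,p-1\}$ with $\delta(nf)\ge\varepsilon$, and it satisfies
$\sqrt{\delta(nf)}\le\sqrt{\delta((n-1)f)}+\sqrt{\delta(f)}
<2\sqrt\varepsilon$.
\end{proof}

\section{Exponential sums beyond the Weil range}\label{sec:sums}

\subsection{A bound for one increment}

The next lemma improves Chebyshev's inequality from $\beta$ to $\beta^2$.
This will allow a union bound over the steps of a long martingale.

\begin{lemma}\label{lem:increment}
Let $(z_x)$ be a finite family of $4$-wise independent complex random
variables with $\E z_x=0$, $|z_x|\le4$ and $\sum_x\E|z_x|^2\le\beta$. Then
$\Prob(|\sum_xz_x|>5)\le\beta^2$.
\end{lemma}

\begin{proof}
Put
\[
 \Sigma_0=\sum_x|z_x|^2,\qquad
 \Sigma_1=\sum_{x\ne y}z_x\overline{z_y},\qquad
 \Sigma_2=\sum_{x\ne y}|z_x|^2|z_y|^2.
\]
All three are real, and $\E\Sigma_2\le\beta^2$. In the expansion of
$\E\Sigma_1^2$, a term vanishes unless its two factors involve the same
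unordered pair. Hence $\E\Sigma_1^2\le2\beta^2$. If
$|\sum z_x|^2=\Sigma_0+\Sigma_1>25$, then $\Sigma_1>8$ or $\Sigma_0>17$.
In the latter case $\Sigma_2\ge\Sigma_0^2-16\Sigma_0>17$. By Markov's
inequality the probability is at most $2\beta^2/64+\beta^2/17$.
\end{proof}

\subsection{Recognizing the summands of a random sum}

\begin{proposition}\label{prop:key}
There is an absolute constant $p_0$ with the following property. Let
$p\ge p_0$, let $f\in\F_p[t]$ have degree $d$ with $1\le d<p$, and put
$m=100d$. If $\rho(f)^{2m}\ge p^{-1/10}$, then
\[
 p\,\delta(f)\,\rho(f)^{2m}\le40\log p .
\]
\end{proposition}

\begin{proof}
Write $\theta,\rho,\delta$ for the values at $f$, and put
\[
 B=p\delta,\qquad Q=B\rho^{2m},\qquad \tau=\tfrac12B\rho^m,
 \qquad\text{so that}\quad\tau^2=\tfrac14BQ.
\]
Suppose that $Q>40\log p$, with $p$ large.

Let $\mathcal G$ be the set of the $p^4$ polynomials of degree at most
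three over $\F_p$. For $g\in\mathcal G$ and $x\in\F_p$ put
\[
 u_g(x)=e_p(f(g(x)))-\theta.
\]
If $g$ is uniform in $\mathcal G$, its values are uniform and $4$-wise
independent. The variables $u_g(x)$ are then $4$-wise independent, with
mean $0$, variance $\delta$ and modulus at most $2$.

Choose $g_1,\dots,g_m\in\mathcal G$ independently and uniformly, and put
$F_j=\sum_{i\le j}f\circ g_i$ and $F=F_m$. For any polynomial $P$ define
\[
 T(g,P)=\sum_{x\in\F_p}\overline{u_g(x)}\,\bigl(e_p(P(x))-\theta^m\bigr),
 \qquad
 \mathcal L(P)=\{g\in\mathcal G:|T(g,P)|\ge\tau\}.
\]
We show that the list $\mathcal L(F)$ is usually short and yet contains
most of the $g_j$. There are too few possible values of $F$ for this to
happen.

\medskip\noindent\emph{Step 1: the summands are on the list.}
The term indexed by $x$ in $T(g_j,F)$ depends only on
$(g_1(x),\dots,g_m(x))$, so these terms are pairwise independent. Each has
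mean $\delta\theta^{m-1}$ and second absolute moment at most $4\delta$.
Thus $|\E T(g_j,F)|=B\rho^{m-1}\ge2\tau$, and the variance of $T(g_j,F)$
is at most $4B$. Chebyshev's inequality gives
\begin{equation}\label{eq:true}
 \Prob\bigl(g_j\notin\mathcal L(F)\bigr)\le\frac{4B}{\tau^2}=\frac{16}Q .
\end{equation}

\medskip\noindent\emph{Step 2: the list is short.}
Let $g\in\mathcal G$ be uniform and independent of $g_1,\dots,g_m$. We
claim that
\begin{equation}\label{eq:false}
 \Prob\bigl(g\in\mathcal L(F)\bigr)\le4p^{-1/10}.
\end{equation}
Conditioning on $F$ gives
$\E|T(g,F)|^2=\delta\sum_x\E|e_p(F(x))-\theta^m|^2\le B$, so the
probability is at most $4/Q$. If $B\ge p^{1/5}$, then $Q\ge p^{1/10}$ and
\eqref{eq:false} follows.

Assume now that $B<p^{1/5}$. The polynomial $g$ is constant with
probability $p^{-3}$. Fix a nonconstant $g$. It takes each value at most
three times, so $\sum_x|u_g(x)|^2\le3B$. Telescoping the quantities
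$\theta^{m-j}e_p(F_j(x))$ gives
\[
 T(g,F)=\sum_{j=1}^mD_j,\qquad
 D_j=\theta^{m-j}\sum_x\overline{u_g(x)}\,e_p(F_{j-1}(x))\,u_{g_j}(x).
\]
Condition on $g_1,\dots,g_{j-1}$. Then $D_j$ is a sum of $4$-wise
independent variables of mean zero and modulus at most $4$, with total
variance at most
\[
 \beta_j=3B\delta\rho^{2(m-j)}.
\]
Since $\delta=1-\rho^2$, we have $\sum_j\beta_j\le3B$. Also
$m\delta\le-\log\rho^{2m}\le(\log p)/10$. Lemma~\ref{lem:increment}
therefore yields
\begin{equation}\label{eq:jumps}
 \Prob\Bigl(\max_j|D_j|>5\Bigr)\le9mB^2\delta^2
 =9m\delta\,\frac{B^3}p\le p^{-2/5}\log p .
\end{equation}

For $\omega\in\{\pm1,\pm i\}$ put
$Y_j=\min\{\operatorname{Re}(\omega D_j),5\}$. Given $g_1,\dots,g_{j-1}$,
this variable has mean at most $0$ and second moment at most $\beta_j$.
Take $\lambda=\tau/(12B)\le1/24$. As $e^y\le1+y+y^2$ for $y\le1$, the
conditional mean of $e^{\lambda Y_j}$ is at most $e^{\lambda^2\beta_j}$.
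Consequently
\[
 \Prob\Bigl(\sum_jY_j\ge\frac\tau2\Bigr)
 \le\exp\Bigl(3B\lambda^2-\frac{\lambda\tau}2\Bigr)
 =e^{-Q/192}\le p^{-1/5}.
\]
If $|T(g,F)|\ge\tau$ and all $|D_j|\le5$, then $\sum_jY_j\ge\tau/2$ for
one of the four choices of $\omega$. Together with \eqref{eq:jumps}, this
bounds the probability in \eqref{eq:false} by
$p^{-3}+p^{-2/5}\log p+4p^{-1/5}$. The claim follows for large $p$.

\medskip\noindent\emph{Step 3: counting.}
Call a list short if it has at most $16p^{-1/10}|\mathcal G|$ elements. By
\eqref{eq:false} and Markov's inequality, $\mathcal L(F)$ is short with
probability at least $3/4$. By \eqref{eq:true}, the probability that
$g_j\notin\mathcal L(F)$ for more than $m/2$ indices $j$ is at most
$32/Q\le1/4$. So, with probability at least $1/2$, there is a polynomial
$P$ of degree at most $3d$ whose list is short and contains $g_j$ for at
least $m/2$ indices.

For a fixed $P$ with a short list, this has probability at most
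$2^m(16p^{-1/10})^{m/2}$, by independence of the $g_j$. There are
$p^{3d+1}\le p^{4d}$ polynomials $P$. Hence
\[
 \frac12\le p^{4d}\bigl(64p^{-1/10}\bigr)^{50d}
 =\Bigl(\frac{64^{50}}p\Bigr)^d,
\]
which is false for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Put $m=100d$. If $C$ is large enough, the assertion is trivial unless
$p\ge\max\{p_0,2^{10}\}$ and $p>640m\log p$. Assume both.

Suppose that $\delta(f)<1/(8m)$. By Lemma~\ref{lem:basic}(3), some nonzero
multiple $f_1$ of $f$ has $1/(8m)\le\delta(f_1)<1/(2m)$. Then
$\rho(f_1)^{2m}=(1-\delta(f_1))^m\ge1/2\ge p^{-1/10}$, and
Proposition~\ref{prop:key} gives $p/(16m)\le40\log p$, contrary to our
assumption.

Thus $\delta(f)\ge1/(8m)$. By Proposition~\ref{prop:key}, either
$\rho(f)^{2m}<p^{-1/10}$ or $\rho(f)^{2m}\le320m(\log p)/p$. In both cases
$\rho(f)^{20m}\le320m(\log p)/p$.
\end{proof}

\section{The gap above three directions}\label{sec:gap}

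\begin{proof}[Proof of Theorem~\ref{thm:gap} and of the first assertion of
Theorem~\ref{thm:spaces}]
We may assume that $4\le k\le p$. Proposition~\ref{prop:profile} gives a
polynomial $f$ of degree $d$, $1\le d\le k-2$, and a profile $\phi$ of $f$
with $\Var\phi\le1/(4k)$. Normalize $\E\phi=0$.

Let $k\ge5$. By Lemma~\ref{lem:basic}(1), $\rho(f)\ge1-\pi^2/(2k)$, which
is positive because $\pi^2<10$. The sequence $(1-\pi^2/(2k))^k$ increases
for $k\ge5$. Hence Theorem~\ref{thm:sums} gives
\[
 \frac{Ck\log p}p\ge\rho(f)^{2000d}\ge\rho(f)^{2000k}
 \ge\Bigl(1-\frac{\pi^2}{10}\Bigr)^{10000},
\]
as required.

Let $k=4$. Then $d\le2$, and the evaluation of quadratic Gauss sums gives
$\rho(hf)\le p^{-1/2}$ for all integers $h$ not divisible by $p$. The
squared distance from $x\in\R$ to the nearest integer has the Fourier
series
\[
 \frac1{12}+\sum_{h\ge1}\frac{(-1)^h\cos2\pi hx}{\pi^2h^2},
\]
and it is at most $x^2$. Since $|\E\cos2\pi h\phi|\le\rho(hf)$, averaging
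at $x=\phi(t)$ gives
\[
 \frac1{16}\ge\E\phi^2\ge\frac1{12}-\frac1{6\sqrt p}-\frac1{6p^2}.
\]
This fails for $p\ge67$. So $p\le61$, and the bound $k\ge cp/\log p$ holds
after decreasing $c$ if necessary.
\end{proof}

\section{A linear gap from vanishing sums}\label{sec:linear}

A polynomial of degree at most $p-2$ sums to zero over $\F_p$. If $f$ has
small degree, then $\sum_xf(g(x))=0$ for all $g$ of fairly large degree.
The values of a random such $g$ are highly independent, and we show that
these two facts force every profile of $f$ to have large variance.

\subsection{Bounded independence}

\begin{lemma}\label{lem:indep}
Let $s\ge1$ and $0<\kappa<1$. Let $\xi_1,\dots,\xi_N$ be $(2s+2)$-wise
independent real random variables, each of mean zero and with finitely
many values. Put $Z=\sum_j\xi_j$ and $v=\sum_j\E\xi_j^2$. If
$\pi^2v\le\kappa s$, then
\[
 \Bigl|\E e^{2\pi iZ}-\prod_j\E e^{2\pi i\xi_j}\Bigr|
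 \le(2s+4)\gamma,\qquad\text{where }\gamma=(\kappa e^{1-\kappa})^{s/2}.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the product of the supports of the $\xi_j$, and regard the
$\xi_j$ as its coordinates. Let $\nu$ be their joint law and $\nu_0$ the
product of their laws. There is an orthogonal decomposition
$L^2(\nu_0)=\bigoplus_J\mathcal H_J$ over $J\subseteq\{1,\dots,N\}$, where
$\mathcal H_J$ is spanned by the products $\prod_{j\in J}w_j(\xi_j)$ with
all $\E w_j(\xi_j)=0$. Call the sum of the $\mathcal H_J$ with $|J|=r$ the
$r$th level. Let $\Pi_r$ be the projection onto it, and put
$\Pi=\Pi_0+\dots+\Pi_s$. By the independence assumption, a product of two
functions supported on levels at most $s+1$ has the same mean under $\nu$
and $\nu_0$.

Multiplication by $Z$ is self-adjoint on $L^2(\nu_0)$ and changes the
level by at most one. Hence
\[
 Z\Pi-\Pi Z=R-R^*,\qquad\text{where }R=\Pi_{s+1}Z\Pi_s .
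\]
If $w=\sum_{|J|=s}w_J$ with $w_J\in\mathcal H_J$, the component of $Rw$ in
$\mathcal H_I$, for $|I|=s+1$, is $\sum_{j\in I}\xi_jw_{I\setminus\{j\}}$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:raise}
 \|Rw\|_{\nu_0}^2
 \le(s+1)\sum_I\sum_{j\in I}\E\xi_j^2\,\|w_{I\setminus\{j\}}\|_{\nu_0}^2
 \le(s+1)v\,\|w\|_{\nu_0}^2 .
\end{equation}

For $0\le y\le\pi$ let $W_y=e^{iyZ}=\prod_je^{iy\xi_j}$. The variance
$\delta_j$ of $e^{iy\xi_j}$ is at most $\pi^2\E\xi_j^2$. Splitting each
factor into its mean and the remainder gives, for $z\ge1$,
\[
 \sum_rz^r\|\Pi_rW_y\|_{\nu_0}^2=\prod_j\bigl(1+(z-1)\delta_j\bigr)
 \le e^{(z-1)\kappa s}.
\]
With $z=1/\kappa$ we obtain
\begin{equation}\label{eq:levels}
 \sum_{r\ge s}\|\Pi_rW_y\|_{\nu_0}^2\le\gamma^2 .
\end{equation}

Put $G_y=W_y-\Pi W_y$. By \eqref{eq:levels}, $\|G_\pi\|_{\nu_0}\le\gamma$.
To bound the norm under $\nu$, observe that $G_0=0$ and that, pointwise
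on $\Omega$,
\[
 \frac{\partial}{\partial y}\bigl(e^{-iyZ}G_y\bigr)
 =ie^{-iyZ}(Z\Pi-\Pi Z)W_y=ie^{-iyZ}(R-R^*)W_y .
\]
The function $(R-R^*)W_y$ lies on levels $s$ and $s+1$, so its norms under
$\nu$ and $\nu_0$ agree. By \eqref{eq:raise} and \eqref{eq:levels} they
are at most $\sqrt{(s+1)v}\,\gamma$. Integrating over $y$ gives
\[
 \|G_\pi\|_\nu\le\pi\sqrt{(s+1)v}\,\gamma\le(s+1)\gamma .
\]

Finally, $e^{2\pi iZ}=(\Pi W_\pi)^2+G_\pi(W_\pi+\Pi W_\pi)$. The first
term has the same mean under both measures, and $W_\pi+\Pi W_\pi$ has norm
at most $2$ under both. So the two means of $e^{2\pi iZ}$ differ by at
most $2(s+1)\gamma+2\gamma$.
\end{proof}

\subsection{A uniform variance bound for large degrees}

\begin{proposition}\label{prop:variance}
For each $\eta\in(0,1)$ there is $c_\eta\in(0,1/2)$ such that, if
$D\le c_\eta p$, every profile $\phi$ of degree at most $D$ satisfies
\[
 \Var\phi>\frac{1-\eta}{2\pi^2D}.
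\]
\end{proposition}

\begin{proof}
Let $s$ be the largest integer with $(2s+1)D\le p-2$. Then $p/D\le2s+5$,
so we can make $s$ as large as we wish by choosing $c_\eta$ small. Put
$\kappa=1-\eta/2$. Suppose that a profile $\phi$ of a polynomial $f$
violates the assertion. For large $s$ we then have
\begin{equation}\label{eq:smallvar}
 \pi^2p\Var\phi\le\kappa s,
\end{equation}
since the left side is at most $(1-\eta)(s+5/2)$.

We may assume in addition that $\delta(f)\ge1/p$. Otherwise, use
Lemma~\ref{lem:basic}(3) to replace $f$ by a nonzero multiple with
$1/p\le\delta(f)<4/p$, and replace $\phi$ by the profile given by
Lemma~\ref{lem:basic}(2). Then $p\Var\phi\le1/2$, so \eqref{eq:smallvar}
still holds for large $s$. Normalize $\E\phi=0$.

Let $g$ be a uniformly random polynomial of degree at most $2s+1$, and put
$\xi_x=\phi(g(x))$ for $x\in\F_p$. These variables are $(2s+2)$-wise
independent, and their variances sum to $p\Var\phi$. Since
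$\deg(f\circ g)\le p-2$, we have $\sum_xf(g(x))=0$ for every $g$. Hence
$Z=\sum_x\xi_x$ is constant modulo $1$, and $|\E e^{2\pi iZ}|=1$. On the
other hand,
\[
 \Bigl|\prod_x\E e^{2\pi i\xi_x}\Bigr|=(1-\delta(f))^{p/2}\le e^{-1/2}.
\]
Lemma~\ref{lem:indep} now gives
$1-e^{-1/2}\le(2s+4)(\kappa e^{1-\kappa})^{s/2}$. This is false for large
$s$, because $\kappa e^{1-\kappa}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(1) and completion of the
proof of Theorem~\ref{thm:spaces}]
Suppose that $2\le k\le c_\eta p$ and that \eqref{eq:density} holds.
Proposition~\ref{prop:profile} gives a profile of degree at most $k$ and
variance at most $(1-\eta)/(2\pi^2k)$. This contradicts
Proposition~\ref{prop:variance} with $D=k$. The numerical statement
follows from $18/361<0.99/(2\pi^2)$.
\end{proof}

\section{The sharp constant for sparse sets}\label{sec:sparse}

Let $\chi$ denote the Legendre symbol modulo $p$. For every
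$w:\F_p\to\R$, the identity $\sum_t\chi(t-s)\chi(t-s')=p\one_{s=s'}-1$
gives
\begin{equation}\label{eq:chi}
 \sum_t(w*\chi)(t)=0,\qquad \sum_t(w*\chi)(t)^2=p^2\Var w,
\end{equation}
where $(w*\chi)(t)=\sum_sw(t-s)\chi(s)$.

\begin{lemma}\label{lem:craig}
Every profile $\phi$ of degree $d$ satisfies $p^2\Var\phi\ge p-1-2d$.
\end{lemma}

\begin{proof}
Put $m=(p-1)/2-d$. We may assume that $m\ge1$. For a suitable $\alpha$,
the function $a=p(\phi-\alpha)$ is integer-valued and congruent modulo $p$
to a polynomial $f$ of degree $d$. The polynomial $f(t-s)s^{(p-1)/2}$ has
degree less than $p-1$ in $s$, so $b=(a*\chi)/p$ is integer-valued. By
\eqref{eq:chi},
\[
 \sum_tb(t)=0,\qquad\sum_tb(t)^2=\Var a=p^2\Var\phi>0 .
\]

Let $\zeta=e_p(1)$. For $w:\F_p\to\Z$ write
$\widetilde w=\sum_tw(t)\zeta^t$. We have
$\Z[\zeta]/(p)\cong\F_p[X]/(X-1)^{p-1}$. Expanding
$\zeta^t=\sum_j\binom tj(\zeta-1)^j$ therefore shows that, for
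$r\le p-1$,
\begin{equation}\label{eq:moments}
 (\zeta-1)^r\mid\widetilde w
 \iff\sum_tw(t)t^j=0\ \text{ in $\F_p$ for all }0\le j<r .
\end{equation}
It follows that $\widetilde a$ is divisible by $(\zeta-1)^{p-1-d}$ and
$\widetilde\chi$ by $(\zeta-1)^{(p-1)/2}$. Since $p$ is a unit times
$(\zeta-1)^{p-1}$, the element $\widetilde b=\widetilde a\widetilde\chi/p$
is divisible by $(\zeta-1)^m$.

The remaining step is the standard argument for Craig's lattices. The
positive and negative parts of $b$ are disjoint multisets in $\F_p$ of a
common size $N\ge1$. By \eqref{eq:moments} their power sums of orders
$1,\dots,m-1$ agree. If $N<m$, Newton's identities would make the two
multisets equal. Hence $N\ge m$, and $\sum_tb(t)^2\ge2N\ge2m$.
\end{proof}

\begin{proposition}\label{prop:quadratic}
If $S\subseteq\F_p^2$ is nontrivial, $|S|=np$ and $k=k(S)$, then
\[
 k(p+3-2k)\le n(p-n).
\]
\end{proposition}

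\begin{proof}
For $k=p+1$ the left side is negative. Otherwise apply
Lemma~\ref{lem:craig} to the profile of Proposition~\ref{prop:profile},
with $d\le k-2$ and $p^2\mu(1-\mu)=n(p-n)$.
\end{proof}

For $n=1$ this is the R\'edei--Megyesi bound. Equality holds for the set
with $(p,n,k)=(11,3,4)$ listed in \cite{Wang}. For larger $n$ the
inequality still allows small values of $k$, and
Section~\ref{sec:linear} is needed to exclude them.

\begin{proof}[Proof of Theorem~\ref{thm:linear}(2)]
Let $c_1$ be the constant of part (1) for $\eta=1/100$, and put
$c_0=\min\{1/19,c_1/2\}$. Then $k=k(S)\ge c_1p$. Write $k=(p+3)/2-m$,
where we may assume that $m>0$. Proposition~\ref{prop:quadratic} says that
\[
 2km=m(p+3-2m)\le n(p-n).
\]
This gives $m\le n/(2c_1)\le p/4$. Hence $k\ge p/4$, and the same
inequality now gives $m\le2n$. Using it a third time, we get
$mp\le np-n^2+2m^2\le np+7n^2$.
\end{proof}

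\section{Examples along a hyperbola}\label{sec:construction}

For $s\in\F_p^\times$ consider the set of $p$ points
\[
 R_s=\{(s,s^{-1})\}\cup\{(s(1+u),s^{-1}):\chi(u)=1\}
 \cup\{(s,s^{-1}(1+u)):\chi(u)=-1\}.
\]
These sets are pairwise disjoint. Indeed, a point $(x,y)\in R_s$
determines $s$: we have $s=1/y$ if $\chi(xy-1)=1$, and $s=x$ otherwise.
For $A\subseteq\F_p^\times$, the set $S_A=\bigcup_{s\in A}R_s$ therefore
has $|A|p$ points.

\begin{lemma}\label{lem:hyperbola}
Let $r\in\F_p^\times$. The direction defined by the form $x+ry$ is special
for $S_A$ if and only if $\chi(r)=-1$ and $A$ is not invariant under
$s\mapsto r/s$.
\end{lemma}

\begin{proof}
Fix $s$ and $t$, and put $w=t-s-r/s$. If $w=0$, the line $x+ry=t$ meets
$R_s$ only in $(s,s^{-1})$. If $w\ne0$, it meets $R_s$ in
\[
 \frac{1+\chi(w/s)}2+\frac{1-\chi(ws/r)}2
 =1+\frac{1-\chi(r)}2\,\chi(s)\chi(w)
\]
points. The last expression is correct for $w=0$ as well. Summing over
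$s\in A$ gives
\[
 a_{x+ry}=|A|+\frac{1-\chi(r)}2\,(N_r*\chi),\qquad
 N_r(t)=\sum_{s\in A,\ s+r/s=t}\chi(s).
\]
If $\chi(r)=1$, this function is constant. If $\chi(r)=-1$, then by
\eqref{eq:chi} it is constant exactly when $N_r$ is constant. The map
$s\mapsto s+r/s$ from $\F_p^\times$ to $\F_p$ is not surjective, so this
means $N_r=0$. Each nonempty fiber of that map is a pair $\{s,r/s\}$
consisting of a square and a nonsquare. Thus $N_r=0$ exactly when $A$ is a
union of such pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $H$ be the subgroup of order $m$ in the group of nonzero squares, let
$r_0$ be a nonsquare, and take $A=H\cup r_0H$. Then $|S_A|=2mp$. For a
nonsquare $r$, the image of $A$ under $s\mapsto r/s$ is
$rH\cup rr_0^{-1}H$, which equals $A$ exactly when $r\in r_0H$. By
Lemma~\ref{lem:hyperbola}, exactly $(p-1)/2-m$ of the forms $x+ry$ with
$r\ne0$ define special directions.

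The two coordinate directions remain. For $s\in A$, each of the lines
$x=s$ and $y=s^{-1}$ contains $(p+1)/2$ points of $R_s$. The average
number of points of $S_A$ on a line is $2m\le(p-1)/2$. So both directions
are special, and $k(S_A)=(p+3)/2-m$. If $p\equiv1\pmod4$, take
$m=(p-1)/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Tk}]
If $p$ admits a set with exactly $k\ge4$ special directions, then
$p/\log p\le k/c$ by Theorem~\ref{thm:gap}, so $p=O(k\log k)$. If
$p=4k-7$ is prime, then $p\equiv1\pmod4$ and $(p+7)/4=k$, so
Theorem~\ref{thm:construction} gives $T_k\ge p$. Every prime $p\ge13$ with
$p\equiv1\pmod4$ arises in this way.
\end{proof}

\section{Concluding remarks}

Let $k_p$ be the least number greater than three that occurs as $k(S)$ in
$\F_p^2$. For $p\ge13$ we now know that
\[
 \frac{cp}{\log p}\le k_p\le\frac{p+1}2,
 \qquad\text{and}\qquad
 k_p\le\frac{p+7}4\quad\text{if }p\equiv1\pmod4 .
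\]
Three questions remain open.
\begin{enumerate}
\item Is $k_p/p$ bounded away from zero? By Theorem~\ref{thm:linear}, only
densities between $1/19$ and $18/19$ are in doubt. It would suffice to
prove Proposition~\ref{prop:variance}, for all large $D$ up to a constant
times $p$, with $1/4$ in place of $(1-\eta)/(2\pi^2)$. Our bound falls
short of this by a factor of about $\pi^2/2$.
\item Is $\liminf k_p/p$ equal to $1/4$? Does the answer change if $p$ is
restricted to primes for which $(p-1)/2$ is also prime? For these primes
Theorem~\ref{thm:construction} gives only $(p+1)/2$.
\item What is the best coefficient of $n$ in Theorem~\ref{thm:linear}(2)?
It lies between $1/2$ and $1$.
\end{enumerate}

\end{document}
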